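\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{proof1}{\medskip\par\noindent{\bf Proof.}}{\hfill $\Box$\medskip\par}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bM{\boldsymbol{M}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\Om{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Summability of formal solutions of nonlinear differential-difference equations via truncated Laplace transforms}
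\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}
Every formal power series solution of a scalar analytic differential-difference equation with real shifts is shown to be summable, and its sum is a holomorphic solution. The same holds for systems under a Jacobian condition. The equation may be of retarded, neutral or advanced type, the shifts need not be commensurable, and the non-Gevrey level $1^+$ may coexist with Gevrey levels smaller than, equal to and greater than one. The sum is obtained by finitely many truncated Laplace transforms and passages to the limit, which form an accelero-summation in the sense of J.~\'Ecalle. This gives a common counterpart of the theorems of B.~L.~J.~Braaksma for differential equations and of G.~K.~Immink for difference equations. The proof needs no normal form, and treats all levels by one a priori estimate.
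}

\bigskip

\section{Introduction}

The main application of the summability theory of J.~P.~Ramis and J.~\'Ecalle is the theorem of B.~L.~J.~Braaksma~\cite{Br}: the formal power series solutions of nonlinear meromorphic differential equations are multisummable, and their sums are actual solutions (see also~\cite{RS,Balser}). Only Gevrey classes intervene in that result.

A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS1} carried the truncated Laplace transform over to the Carleman classes defined by a strongly regular sequence $\bM$. They proposed a notion of $\bM$-summability, in the hope of applying it to functional equations with non-Gevrey formal solutions. The notion was developed in~\cite{LMS2}, and J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz~\cite{JKLS} extended it to several levels with distinct growth indices. The natural source of non-Gevrey series is the shift $x\mapsto x+1$. It produces the level $1^+$ of \'Ecalle~\cite{Ec1}, associated with $M_p=(p/\log p)^p$. This level has the same growth index as the level $1$, which usually accompanies it, and it cannot be summed on sectors in general (see Section~\ref{secM}).

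For difference equations the summation problem has been solved by other means. Braaksma and B.~F.~Faber~\cite{BF} proved multisummability in the absence of the level $1^+$, and a class of linear equations with this level was treated in~\cite{BFI}. G.~K.~Immink~\cite{Im1,Im2} obtained the accelero-summability of formal solutions of nonlinear difference systems under very general conditions, working in domains bounded by curves $\Re(x(\log x+i\vartheta))=\mathrm{const}$.

Much less is known when derivatives and shifts appear together. Particular classes were studied by Faber~\cite{Faber}, and Malek~\cite{Malek} found the levels $1$ and $1^+$ in singularly perturbed difference-differential problems. We know of no general theorem, not even on the existence of a solution asymptotic to a given formal one. The proofs for differential or difference equations start from a formal normal form for the linearized system, and there is no such finite-dimensional reduction in the mixed case.

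The aim of this paper is to prove a general theorem. Put $T_{i,h}y(x)=y^{(i)}(x+h)$. For a finite set $\cT\subset\N_0\times[0,\infty)$ write $\cT y=(T_{i,h}y)_{(i,h)\in\cT}$, and consider
\begin{equation}\label{eq}
F(1/x,\cT y)=0,
\end{equation}
where $y$ and $F$ take values in $\C^q$ and $F$ is holomorphic near the origin. After a translation of $x$, any equation with real shifts has this form, with smallest shift $0$. Let $n$ be the largest $i$ with $(i,0)\in\cT$. We look at formal solutions $\hat y$ with components in $x^{-1}\C[[1/x]]$; a constant term can be removed by translating $y$.

The summation takes place successively in the variables, or \emph{times},
\begin{equation}\label{times}
e^{id}x^{k-\ep}\quad(k\in\cK),\qquad X_-=x(\log x)^{-\ep}\Big(1+\frac{i\vartheta}{\log x}\Big),\qquad X_+=X_-\log x .
\end{equation}
Listed by increasing growth they form a \emph{scale} $X_1,\dots,X_r$. We write $\cB_j$ for the Borel transform in the variable $X_j$, and $\cL_j^\La$ for the Laplace transform truncated at $\La$. Summability with respect to a scale is defined in Section~\ref{secSum}. It makes no reference to an equation, and the sum is determined by the series and the scale.

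\begin{theo}\label{main}
Let $\hat y$ be a formal solution of~\eqref{eq}, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $q=1$ and $F\not\equiv0$.
\item[(b)] The Jacobian determinant of $F$ with respect to the argument $y^{(n)}(x)$, evaluated along $\hat y$, is a nonzero formal series.
\end{itemize}
Then there are a finite set $\cK$ of positive rational numbers different from $1$, and a closed discrete set $\Theta\subset\R$, with the following property. For every small $d\ne0$, every $\vartheta\in\R\setminus\Theta$ and every sufficiently small $\ep>0$, the series $\hat y$ is summable with respect to the scale~\eqref{times}. Its sum $y$ is holomorphic in a domain $\Re X_r>\nu$, solves~\eqref{eq}, and admits $\hat y$ as its asymptotic expansion in the proper subsectors of that domain.

Moreover, if $N$ is large, $P$ is a partial sum of $\hat y$ of sufficiently high degree and $x^N(\hat y-P)=\sum_m v_mx^{-m}$, then
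\begin{equation}\label{formula}
\psi_1=\sum_mv_m\cB_1(x^{-m}),\qquad \psi_{j+1}=\lim_{\La\to\infty}\cB_{j+1}\cL_j^\La\psi_j,\qquad y=P+x^{-N}\cL_r^\infty\psi_r,
\end{equation}
where the series and the limits converge locally uniformly on $[0,\infty)$.
\end{theo}

If $\cK$ has no element greater than $1$, the proper subsectors in the theorem are those of the right half-plane. Otherwise they are those of a sector of opening $\pi/(\max\cK-\ep)$ which contains the positive axis. The sets $\cK$ and $\Theta$ are described in Subsection~\ref{subLevels}.

Formula~\eqref{formula} is an accelero-summation, and the use of times slower than the critical ones also goes back to \'Ecalle~\cite{Ec2}. Our definition of summability is modelled on the quasi-functions of B.~Malgrange and Ramis~\cite{MR}. The passage from one Borel plane to the next is the strategy of~\cite{Br}, and the shape of $X_+$ is suggested by Immink's domains.

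What replaces the normal form is the following observation. Since each time is slightly slower than the level it serves, the $j$th Borel transform exists on the whole half-line, and only its growth has to be estimated. For this it is enough to invert the transposed linearized operator approximately, with the loss of a fixed power of $x$. The usual parametrix construction for elliptic operators does so as soon as the symbol stays away from zero. In this way the difficulty of each level is reduced to an elementary lower bound for an exponential polynomial.

\section{Preliminaries}

\subsection{Notation}

We put $\N_0=\{0,1,2,\dots\}$ and $\partial=d/dx$. The variable $x$ lies on the Riemann surface of the logarithm, with large modulus and bounded argument, while $s$ and $t$ are large positive numbers. The letters $C,c$ denote positive constants which may change from one occurrence to the next, and $f\asymp g$ means $c|g|\le|f|\le C|g|$. Vector-valued functions are treated componentwise.

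\subsection{Scales of times}

In~\eqref{times} we always assume that $|d|<\frac\pi2\min\{1,|1-k|\}$ for $k\in\cK$, and that $\ep$ is small. The time $e^{id}x^{k-\ep}$ is said to be of level $k$. For $\nu$ large, each time $X=X_j$ maps a domain $\Om(\nu)=\Om_j(\nu)$, containing all large positive numbers, conformally onto the half-plane $\Re X>\nu$. For $X_\pm$ this holds because $d\log X/d\log x\to1$. One has
$$|x|^c\le|X|\le|x|^C,\qquad X'\asymp X/x,\qquad X''=O(X'/x),\qquad \Re X(t)\asymp X(t),$$
and, by differentiation,
\begin{equation}\label{args}
\arg X_-'=\frac{\vartheta-\ep\arg x+o(1)}{\log|x|},\qquad \arg X_+'=\frac{\vartheta+(1-\ep)\arg x+o(1)}{\log|x|}.
\end{equation}
For the times of level $k<1$ we have $X'\to0$. For all the other times,
\begin{equation}\label{cone}
|\arg X'|\le\pi/2-c\quad\hbox{in }\Om(\nu).
\end{equation}
Hence $\Re X(x+h)\ge\Re X(x)-1$ in $\Om(\nu)$ for bounded $h\ge0$ and large $\nu$. We set
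$$\La_0(t)=(\log t)^{\ep/2}|X_1(t)|,\qquad \La_j(t)=(\log t)^{\ep/2}\Big|\frac{X_{j+1}(t)}{X_j(t)}\Big|\quad(1\le j<r),\qquad \La_r(t)=\infty.$$
For $j<r$ these functions eventually increase to infinity, and $\La_j(2t)\asymp\La_j(t)$.

\begin{lemma}\label{nest}
There is $C_1>0$ such that, for $0\le j<r$ and $t$ large, every $x\in\Om_{j+1}(C_1|X_{j+1}(t)|)$ satisfies $|x|\ge4t$ and, if $j\ge1$,
$$x\in\Om_j(2|X_j(2t)|),\qquad \Re X_j(x)\ge|x|^c.$$
\end{lemma}
\begin{proof1}
The quotient $|x|/t$ can be made as large as we wish by increasing $C_1$. Unless $X_j=X_-$, the condition on $d$ shows that $\Om_{j+1}$ lies in a proper subsector of $\Om_j$. There $\Re X_j\asymp X_j$, and the result follows. In the remaining case,
$$\Re X_-=\frac{\Re X_+\log|x|+\Im X_+\arg x}{|\log x|^2}\ge c\Big(\frac{\Re X_+}{\log|x|}+\frac{|X_+|}{\log^2|x|}\Big),$$
as one sees by considering separately $|\arg X_+|\le\pi/4$ and $|\arg X_+|\ge\pi/4$. The second term gives $\Re X_-\ge|x|^c$, and it gives $\Re X_->2|X_-(2t)|$ when $|x|\ge t^2$. The first term gives the latter inequality when $|x|\le t^2$.
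\end{proof1}

\subsection{Flat functions and truncated Laplace transforms}

Fix a time $X=X_j$. For $\La\ge0$, let $\cI(\La)=\cI_j(\La)$ consist of the functions which are holomorphic in some $\Om(\nu)$ and are $O(|X|^Ce^{-\La\Re X})$ there for some $C$. This is an ideal of $\cI(0)$, stable under $T_{i,h}$ for $h\ge0$. We put $\cI(\infty)=\{0\}$.

\begin{lemma}\label{PL}
\begin{itemize}
\item[(i)] If $f\in\cI(\La)$ is holomorphic in $\Om(\nu)$ and $|f|\le K|X|^m$ there, then $|f|\le K|X|^me^{-\La(\Re X-\nu)}$ in $\Om(\nu)$.
\item[(ii)] If $f\in\cI(0)$ and $f(t)=O(e^{-\La\Re X(t)})$ as $t\to\infty$, then $f\in\cI(\La)$.
\end{itemize}
\end{lemma}
\begin{proof1}
Apply the Phragm\'en--Lindel\"of principle to $X^{-m}e^{\La X}f$. In (i) this function has polynomial growth in the half-plane. In (ii), for $m$ large, it is of exponential type and is bounded on the boundary of a half-plane and on the curve $X(t)$. This curve divides the half-plane into two regions of opening less than $\pi$.
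\end{proof1}

For $f$ holomorphic and $O(|X|^{-2})$ in $\Om(\nu)$, and $\psi$ continuous, we define
$$\cB f(\xi)=\frac1{2\pi i}\int_{\Re X=\nu'}e^{\xi X}f\,dX\quad(\nu'>\nu),\qquad \cL^\La\psi=\int_0^\La e^{-\xi X}\psi(\xi)\,d\xi.$$
We recall that $\cB f$ is continuous on $\R$ and vanishes for $\xi\le0$, that $f=\cL^\infty\cB f$, and that $\cB$ turns products into convolutions. Also, $f\in\cI(\La)$ if and only if $\cB f$ vanishes on $[0,\La]$. Finally,
\begin{equation}\label{Bbound}
|f|\le K|X|^{-2}\ \hbox{ in }\Om(\nu)\quad\Longrightarrow\quad|\cB f(\xi)|\le K\nu^{-1}e^{\nu\xi}.
\end{equation}

\section{Summability with respect to a scale}\label{secSum}

A family of functions $(g_t)$ is said to be \emph{$j$-negligible} if, for all $\La,D>0$,
$$\sup_{|x-t|\le D}|g_t(x)|=O(e^{-\La|X_j(t)|}),\qquad t\to\infty.$$

\begin{defin}\label{datum}
Let $\hat f\in\C[[1/x]]$ and $0\le J\le r$. A \emph{datum of length $J$} for $\hat f$ is a family of functions $f_{j,t}$, with $0\le j\le J$ and $t$ large, such that for some $\theta\in(0,1)$ and $C>0$:
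\begin{itemize}
\item[(i)] $f_{0,t}$ is single-valued, holomorphic and bounded by $C$ for $|x|>\theta t$. Its expansion at infinity has the same coefficients of $x^{-m}$ as $\hat f$ for $m<\La_0(t)$.
\item[(ii)] For $j\ge1$, $f_{j,t}$ is holomorphic and bounded by $C|X_j|^C$ in $\Om_j(\theta\Re X_j(t))$, and $f_{j,t}-f_{j,s}\in\cI_j(\La_j(s))$ for $t\ge s$.
\item[(iii)] For $j\ge1$, the family $f_{j,t}-f_{j-1,t}$ is $j$-negligible.
\end{itemize}
We say that $\hat f$ is \emph{summable} if it has a datum of length $r$. In that case $f_{r,t}$ does not depend on $t$, and it is called the \emph{sum} of $\hat f$.
\end{defin}

Data can be added and subtracted, so the next result shows that the sum is unique.

\begin{prop}\label{unique}
Let $(f_{j,t})$ be a datum of length $J$ for the null series. Then $f_{J,t}$ is $(J+1)$-negligible if $J<r$, and it vanishes if $J=r$.
\end{prop}
\begin{proof1}
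For $J=0$, Schwarz's lemma gives $|f_{0,t}(x)|\le C(\theta t/|x|)^{\La_0(t)}$, and this suffices. Let $J\ge1$ and $X=X_J$. By induction and (iii), $f_{J,t}$ is $J$-negligible. If $J=r$, Lemma~\ref{PL} shows that the sum belongs to every $\cI(\La)$ and is therefore null. If $J<r$, fix $s$. For $t\ge s$, Lemma~\ref{PL}.(i) yields
$$|f_{J,s}(t)|\le|f_{J,t}(t)|+Ct^Ce^{-(1-\theta)\La_J(s)\Re X(t)}.$$
By Lemma~\ref{PL}.(ii), $f_{J,s}\in\cI\big(\frac{1-\theta}2\La_J(s)\big)$. A second use of Lemma~\ref{PL}.(i) bounds $f_{J,s}$ on $|x-s|\le D$ by $Cs^Ce^{-c\La_J(s)|X(s)|}$, with constants independent of $s$. It remains to observe that $\La_J(s)|X_J(s)|=(\log s)^{\ep/2}|X_{J+1}(s)|$.
\end{proof1}

\begin{prop}\label{oper}
Sums, products, derivatives and shifts by $h\ge0$ of data are data for the corresponding formal series. A convergent series is a datum for itself. If $G$ is holomorphic near the origin, and data for series $\hat f^1,\dots,\hat f^m$ without constant term are uniformly small, then $G(1/x,f^1_{j,t},\dots,f^m_{j,t})$ is a datum for $G(1/x,\hat f^1,\dots,\hat f^m)$.
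\end{prop}
\begin{proof1}
For derivatives and shifts, increase $\theta$ and use Cauchy's inequalities, the bound $\Re X(x+h)\ge\Re X(x)-1$ and the stability of $\cI_j(\La)$. For products and for $G$, write the difference of two values as a combination of the differences of the arguments, with polynomially bounded holomorphic coefficients.
\end{proof1}

In particular, the summable series form an algebra stable under $\partial$ and under nonnegative shifts, and summation respects these operations. We next describe how a datum determines a function in the following Borel plane.

\begin{prop}\label{accel}
Let $1\le j\le r$, $X=X_j$ and $\ell\in\N_0$. Consider a datum of length $j-1$ whose last family $f_t=f_{j-1,t}$ is uniformly bounded. Suppose that each $f_t$ is $O(|X|^{-\ell-2})$ in some $\Om_j(\nu)$. Then $\psi=\lim_{t\to\infty}\cB_jf_t$ exists locally uniformly and is of class $C^\ell$ on $\R$. For all $\La,D>0$,
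\begin{equation}\label{close}
\sup_{|x-t|\le D}|\cL_j^\La\psi(x)-f_t(x)|=O(e^{-\La\Re X(t)/3}),\qquad t\to\infty.
\end{equation}
\end{prop}
\begin{proof1}
Put $R(s)=C_1|X(s)|$, and let $s\le s'\le2s$. If $j=1$, then $|f_{s'}-f_s|\le C(2s/|x|)^{\La_0(s)}$ for $|x|\ge2s$. If $j\ge2$, Lemma~\ref{PL}.(i) gives
$$|f_{s'}-f_s|\le Ce^{-\La_{j-1}(s)\Re X_{j-1}/2}\quad\hbox{in }\Om_{j-1}(2|X_{j-1}(2s)|).$$
In both cases Lemma~\ref{nest} implies
$$|f_{s'}-f_s|\le\eta(s)|X|^{-\ell-2}\quad\hbox{in }\Om_j(R(s)),\qquad\hbox{where }\ \frac{\log\eta(s)}{R(s)}\to-\infty.$$
By~\eqref{Bbound}, the function $\cB(f_{s'}-f_s)$ and its first $\ell$ derivatives are bounded by $\eta(s)e^{R(s)\xi}$. Summing over dyadic values of $s$, we obtain the existence and the regularity of $\psi$. We also obtain that $|\cB f_s(\xi)|\le Ce^{R(s)\xi}$, with $C$ independent of $s$, and that $\sup_{[0,\La]}|\psi-\cB f_s|$ is $O(e^{-\La'R(s)})$ for every $\La'$.

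Now let $s$ be a fixed small multiple of $t$, so that $R(s)\le\Re X(t)/2$, and write
$$\cL^\La\psi-f_t=\cL^\La(\psi-\cB f_s)-\int_\La^\infty e^{-\xi X}\cB f_s(\xi)\,d\xi+(f_s-f_t).$$
The first term is $j$-negligible. So is the third, by Lemma~\ref{PL}.(i) or, if $j=1$, by Schwarz's lemma. The second is $O(e^{-\La(\Re X-R(s))})$, and $\Re X(x)\sim\Re X(t)$ for $|x-t|\le D$.
\end{proof1}

\section{The linearized equation}

\subsection{Reduction to a scalar linear part}

In the next statement the set $\cT$, and with it the integer $n$, may differ from the original ones.

\begin{lemma}\label{reduce}
Under (a) or (b) there are a finite set $\cT\subset\N_0\times[0,\infty)$, with $n=\max\{i:(i,0)\in\cT\}$, and a scalar operator
$$\hat Lw=\sum_{(i,h)\in\cT}T_{i,h}(\hat b_{i,h}w),\qquad\hat b_{i,h}\in\C[[1/x]],\quad\hat b_{n,0}\ne0,$$
with the following property. For every $N$, the series $\hat y$ solves a system $\cF(y)=0$ of the form~\eqref{eq}, with this set $\cT$, whose linearization at $\hat y$ differs from $\hat L\,\mathrm{Id}$ by an operator with coefficients $O(x^{-N})$.
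\end{lemma}
\begin{proof1}
Give $T_{i,h}$ the order $(-h,i)$, and compare orders lexicographically.

We first reduce (a) to (b), by an argument familiar from Maillet-type theorems (compare~\cite{Malg}). List the arguments $T_{i,h}y$ of $F$ by increasing order. Take the shortest initial segment of the list for which some convergent $G\not\equiv0$, depending on $1/x$ and on these arguments, vanishes along $\hat y$. The segment is not empty; let $Y$ be its last argument. If every $\partial_Y^mG$ vanished along $\hat y$, so would all the Taylor coefficients of $G$ with respect to $Y$, and minimality would give $G\equiv0$. Hence some $\partial_Y^mG$ vanishes along $\hat y$ while $\partial_Y^{m+1}G$ does not. After a translation of $x$, the equation $\partial_Y^mG=0$ satisfies (b).

Assume now (b). Let $\mathcal D$ be the ring of finite sums $\sum a_{i,h}T_{i,h}$, with $a_{i,h}\in\C((1/x))$ and $h$ in the group generated by the shifts of the equation. It is obtained from a field by finitely many skew polynomial and skew Laurent extensions. So it is a Noetherian domain and has a skew field of fractions, in which finitely many elements have a common left denominator (see~\cite{GW}). The highest order $\ord$ of the terms of an operator is additive under products. It therefore extends to the skew field, where the elements with $\ord\le(0,0)$ form a local ring.

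The linearization of~\eqref{eq} at $\hat y$ is $\hat J=(B+\hat J')\partial^n$, where $B$ is an invertible matrix over $\C((1/x))$ and the entries of $\hat J'$ have negative order. Thus $\hat J$ is invertible, and the entries of $\hat J^{-1}$ have order at most $(0,-n)$. Choose $\hat L\in\mathcal D\setminus\{0\}$ such that $\hat E=\hat L\hat J^{-1}$ has entries in $\mathcal D$. Multiplying on the left by a shift and by a power of $1/x$, we may assume that $\ord\hat L=(0,n')$ and that $\hat L$ and $\hat E$ have coefficients in $\C[[1/x]]$. The entries of $\hat E$ then have order at most $(0,n'-n)$.

Let $E$ be obtained by truncating the coefficients of $\hat E$ at order $N$, and put $\cF(y)=E\big(F(1/x,\cT y)\big)$. This expression involves a finite set of operators $T_{i,h}$ of order at most $(0,n')$, which can be chosen independent of $N$. Its linearization is $E\hat J=\hat L\,\mathrm{Id}+(E-\hat E)\hat J$. We rename $n'$ as $n$.
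\end{proof1}

From now on $\cT$, $n$ and $\hat L$ are those of the lemma. Let $N$ be large and let $A\ge3N$. Let $P$ and $b_{i,h}$ be the sums of the terms of degree less than $A$ in $\hat y$ and $\hat b_{i,h}$, and put $Lw=\sum T_{i,h}(b_{i,h}w)$. Taylor's formula gives
\begin{equation}\label{taylor}
\cF(P+w)=\cF(P)+Lw+Q(w),\qquad Q(w)=\sum_{|\gamma|\ge1}Q_\gamma(x)(\cT w)^\gamma .
\end{equation}
Here $\cF(P)$ and the $Q_\gamma$ are holomorphic in a fixed neighbourhood of infinity, where
\begin{equation}\label{Qbound}
\cF(P)=O(x^{-2N}),\qquad|Q_\gamma|\le C^{|\gamma|},\qquad Q_\gamma=O(x^{-N})\ \hbox{ if }|\gamma|=1.
\end{equation}
We write $\hat v=x^N(\hat y-P)=\sum v_mx^{-m}$. The scale will be chosen first, then $N$, and finally $A$. Constants $C,c$ may depend on all these choices.

\subsection{The symbol and the levels}\label{subLevels}

The transpose of $L$ and its symbol are
$$L^tU(x)=\sum(-1)^ib_{i,h}(x)U^{(i)}(x-h),\qquad p(x,\zeta)=e^{-\zeta x}L^te^{\zeta x}=\sum b_{i,h}(x)(-\zeta)^ie^{-h\zeta}.$$
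Let $\beta_{i,h}x^{-k_{i,h}}$ be the leading term of $\hat b_{i,h}$ whenever this series is not null. Put $k_0=\min k_{i,h}$, and let $\Pi(\zeta)\not\equiv0$ be the coefficient of $x^{-k_0}$ in $p$. If $\Pi$ vanishes to order $m_0$ at $0$, the preparation theorem gives
\begin{equation}\label{small}
p(x,\zeta)\asymp x^{-k_0}\prod_{l=1}^{m_0}(\zeta-\zeta_l(x))\qquad\hbox{for small }1/x\hbox{ and }\zeta.
\end{equation}
The sum $p_0$ of the terms of $p$ with $h=0$ factors as
\begin{equation}\label{large}
p_0(x,\zeta)=(-1)^nb_{n,0}(x)\prod_{l=1}^n(\zeta-\zeta_l^*(x)).
\end{equation}
By Puiseux's theorem, each nonzero root is asymptotic to $a_lx^{k-1}$ for some $a_l\ne0$ and some rational $k$, which we call its level.

\begin{defin}
The set $\cK$ consists of the levels in $(0,1)$ of the roots $\zeta_l$ and the levels in $(1,\infty)$ of the roots $\zeta_l^*$. The set $\Theta$ consists of $0$ and the numbers $\Im\omega/a$, where $a>0$ is of the form $(k_{i',h'}-k_{i,h})/(h-h')$ and $\omega$ is a zero of a sum
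\begin{equation}\label{expsum}
\sum(-1)^i\beta_{i,h}e^{-h\omega}
\end{equation}
taken over a nonempty set of pairs $(i,h)$ with distinct values of $h$.
\end{defin}

The zeros of~\eqref{expsum} lie in a vertical strip, so $\Theta$ is closed and discrete. The set $\cK$, and the coefficients $a_l$ of the roots with level in $\cK$, are read from Newton polygons and do not depend on $A$ when $A$ is large.

We fix $\vartheta\notin\Theta$ and a small $d\ne0$, so that $d\not\equiv\arg a_l\pmod{2\pi}$ for all those roots. Then we fix a sufficiently small $\ep$.

\subsection{A Gevrey estimate}

\begin{prop}\label{gevrey}
Let $\kappa=\min(\cK\cup\{1\})$. For $N$ large one has $|v_m|\le C^{m+1}m!^{1/\kappa}$. Consequently, $f_{0,t}=\sum_{m<\La_0(t)}v_mx^{-m}$ is a datum of length $0$ for $\hat v$.
\end{prop}
\begin{proof1}
Write $p=\sum c_{k,l}x^{-k}(-\zeta)^l$, so that $L=\sum c_{k,l}\partial^l\circ x^{-k}$ and $|c_{k,l}|\le C^{k+l+1}$. Among the pairs with $c_{k,l}\ne0$, let $\sigma$ be the least value of $k+l$, and let $l_0$ be the largest $l$ for which it is attained. No root in~\eqref{small} has level in $(0,\kappa)$. So this vertex of the Newton polygon minimizes $k+\lambda l$ for all $\lambda\in(1-\kappa,1)$, and hence
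$$g:=k+l-\sigma\ge\kappa(l-l_0)\qquad\hbox{whenever }c_{k,l}\ne0.$$
With $(a)_l=a(a+1)\cdots(a+l-1)$, the operator $\tilde L=x^{N+\sigma}Lx^{-N}$ satisfies
$$\tilde Lx^{-m}=\sum(-1)^lc_{k,l}(m+N+k)_l\,x^{-m-g}.$$
The terms with $g=0$ add up to $\chi(m+N)x^{-m}$, where $\chi$ is a polynomial of degree $l_0$ independent of $A$. Take $N$ greater than $\sigma$ and than the moduli of the roots of $\chi$. For $g\ge1$,
$$\frac{(m+N+k)_l}{|\chi(m+N)|}\le C^g(m+g)^{g/\kappa}\le C^g\Big(\frac{(m+g)!}{m!}\Big)^{1/\kappa}.$$

Consider the Banach algebra of formal series with norm $\sum|f_m|\eta^m/m!^{1/\kappa}$. By the last estimate and a Neumann series, $\tilde L$ has a bounded inverse, uniformly for small $\eta$, and this inverse does not lower valuations. Since $\kappa\le1$, both $\partial$ and multiplication by $1/x$ have norm at most $\eta$. Hence the operators $x^NT_{i,h}x^{-N}$ are uniformly bounded. By~\eqref{taylor}, $\hat v$ is a fixed point of
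$$v\longmapsto-\tilde L^{-1}x^{\sigma-N}\big(x^{2N}\cF(P)+x^{2N}Q(x^{-N}v)\big).$$
By~\eqref{Qbound}, this map sends a small ball into itself when $\eta$ is small. It is also a contraction for the $1/x$-adic topology, so its iterates at $0$ converge coefficientwise to $\hat v$. Thus $\hat v$ has finite norm.

The last assertion, with $\theta=1/2$, follows from $\La_0(t)=o(t^\kappa)$.
\end{proof1}

\subsection{Lower bounds for the symbol}

Fix $X=X_j$ and a constant $B\ge1$. In this subsection and the next, $x\in\Om_j(\nu)$ with $\nu$ large, and
\begin{equation}\label{range}
\zeta=\xi X'(x),\qquad1\le\xi\le B\La_j(|x|).
\end{equation}
Thus $|\zeta|\ge|X'_j|$ and, if $j<r$, $|\zeta|\le C(\log|x|)^{\ep/2}|X'_{j+1}|$. Either $\zeta\to0$ or~\eqref{cone} applies. Put $\varrho=\frac12\min\{1,|\zeta|\}$ if $|\zeta|\le|x|^{1/2}$, and $\varrho=c|\zeta|$, with a small $c$, otherwise.

\begin{prop}\label{elliptic}
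There is an exponent $C_0$, independent of $N$ and $A$, such that
\begin{align}
&|p(x,\zeta)|\ge c|x|^{-C_0}(1+|\zeta|)^n,\label{E1}\\
&|p(x',\zeta')|\le C(\log|x|)^C|p(x,\zeta)|\qquad\hbox{for }|x'-x|\le|x|/2,\ |\zeta'-\zeta|\le\varrho.\label{E2}
\end{align}
\end{prop}
\begin{proof1}
We distinguish four cases.

\emph{1. $X$ is of level $k<1$.} Here $\zeta\to0$, and~\eqref{small} applies. The roots of level less than $k$ are $o(\zeta)$, and $\zeta$ is negligible compared with the roots of greater level. For a root of level $k$,
$$\arg(\zeta/\zeta_l)=d-\arg a_l-\ep\arg x+o(1),$$
which stays away from $2\pi\Z$. So $|\zeta-\zeta_l|\asymp|\zeta|+|\zeta_l|$ for every $l$. Both estimates follow, since $|\zeta|\ge1/|x|$.

\emph{2. $X=X_-$.} Now $c(\log|x|)^{-\ep}\le|\zeta|\le C(\log|x|)^{1-\ep/2}$. Since $\vartheta\ne0$ and $\ep$ is small, \eqref{args} gives $\arg\zeta\asymp1/\log|x|$. At the points $(x',\zeta')$ in~\eqref{E2}, $x'^{k_0}p$ differs from $\Pi$ by $O(|x|^{-1/2})$. For large $\zeta$, one term $\zeta^ie^{-h\zeta}$ dominates in $\Pi$, and its modulus is $|x|^{o(1)}$. For bounded $\zeta$, the distance to the zeros of $\Pi$, real or not, is at least $c(\log|x|)^{-2}$, and so $|\Pi(\zeta)|\ge c(\log|x|)^{-C}$. In both situations we obtain~\eqref{E1} and~\eqref{E2}.

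\emph{3. $X$ is of level $k>1$, or $X=X_+$ and $|\zeta|\ge C_2\log|x|$ with $C_2$ large.} As in the first case, $|\zeta-\zeta^*_l|\asymp|\zeta|+|\zeta^*_l|$ for all the roots in~\eqref{large}. So $p_0$ satisfies both estimates, with $C_0=k_{n,0}$. By~\eqref{cone}, the terms with $h>0$ are $O(e^{-c|\zeta|})$, which is negligible compared with $p_0$.

\emph{4. $X=X_+$ and $|\zeta|\le C_2\log|x|$.} Here $\zeta\to\infty$ and $\arg\zeta\to0$. Each term of $p$ changes by a bounded factor in the polydisc in~\eqref{E2}, and one of the terms is $b_{n,0}(-\zeta)^n$. It therefore suffices to prove that $|p|$ is at least a constant times the modulus of its largest term.

Suppose this fails along a sequence with $x\to\infty$. After passing to a subsequence, certain terms, at least two, are comparable, and the others are negligible compared with them. Since $1\ll\log|\zeta|\ll\log|x|$, two comparable terms have different values of $h$. Their comparability means that
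$$\Re\zeta=a\log|x|+b\log|\zeta|+O(1),\qquad a=\frac{k_{i',h'}-k_{i,h}}{h-h'},\quad b=\frac{i-i'}{h-h'}.$$
This forces $a>0$, and shows that $(a,b)$ is the same for all pairs of dominant terms. Put $\omega=\zeta-a\log x-b\log\zeta$. Then $\Re\omega$ is bounded and, by~\eqref{args},
$$\Im\omega=a(\vartheta+(1-\ep)\arg x)-a\arg x+o(1)=a(\vartheta-\ep\arg x)+o(1).$$
So we may assume that $\omega$ converges to some $\omega_0$. The quotient of the monomials $x^{-k_{i,h}}\zeta^ie^{-h\zeta}$ of two dominant terms is exactly $e^{-(h-h')\omega}$. Hence $\omega_0$ is a zero of the sum~\eqref{expsum} taken over the dominant terms. It follows that $\vartheta$ lies within $\ep\pi/2$ of $\Theta$, which is false for small $\ep$.
\end{proof1}

\subsection{An approximate inverse for the transposed operator}

Let $H=1+\max\{h:(i,h)\in\cT\}$.

\begin{prop}\label{param}
Suppose that $\nu$ is large and that $\xi$ satisfies~\eqref{range} throughout $\Om(\nu)$. There are functions $u$ and $\rho$, holomorphic in the $H$-neighbourhood of $\Om(\nu)$, such that
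$$L^t(e^{\xi X}u)=e^{\xi X}X'(x^N-\rho)\quad\hbox{in }\Om(\nu),$$
$$|u|\le C\xi^{-n}|x|^{N+C_0+n}|X'|,\qquad|\rho|\le C\xi^{-n}|X|^{-2}.$$
The constant $C$ does not depend on $\xi$ or $\nu$.
\end{prop}
\begin{proof1}
Put $L_\xi=e^{-\xi X}L^te^{\xi X}$ and $\tilde p(x)=p(x,\xi X'(x))$. For a large fixed integer $M$ define
$$e_0=x^NX',\qquad u_m=e_m/\tilde p,\qquad e_{m+1}=e_m-L_\xi u_m,\qquad u=\sum_{m<M}u_m,\qquad\rho=e_M/X'.$$
The required identity holds wherever these functions are defined. We check that they are defined, and estimate them, near each $x_0\in\Om(\nu)$.

Let $\zeta_0$ and $\varrho$ correspond to $x_0$, and set
$$S=|x_0/\zeta_0|^{1/2},\qquad R=\max\{S,|x_0|^{1/4}\},\qquad\mu=|x_0\zeta_0|\ge c\,\xi|x_0|^c .$$
Consider in turn the cases $|\zeta_0|\le1$, $1\le|\zeta_0|\le|x_0|^{1/2}$ and $|\zeta_0|>|x_0|^{1/2}$. In each of them one finds that $S\varrho\ge c\mu^{1/6}$ and that, for $|x-x_0|\le(M+2)R$,
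$$|x-x_0|\le C|x_0|^{1-c},\qquad|\xi X'(x)-\zeta_0|\le C\varrho|x_0|^{-c}.$$
From~\eqref{E2} and Cauchy's inequalities we deduce, on this disc and for each fixed $m$,
\begin{equation}\label{symb}
\tilde p(x)\asymp\tilde p(x_0),\qquad|\partial_\zeta^mp(x,\xi X'(x))|\le C(\log|x_0|)^C\varrho^{-m}|\tilde p(x_0)|.
\end{equation}

We claim that, if $|x-x_0|\le(M+1)R$ and $f$ is holomorphic and bounded by $1$ on the disc of centre $x$ and radius $R$, then
\begin{equation}\label{local}
|L_\xi f(x)-\tilde p(x)f(x)|\le C\mu^{-1/7}|\tilde p(x_0)|.
\end{equation}
Indeed, with $\zeta=\xi X'(x)$ we have
$$L_\xi f(x)=\sum b_{i,h}(x)(-\partial_\tau)^i\big(e^{\zeta\tau}g(\tau)\big)\Big|_{\tau=-h},\qquad g(\tau)=f(x+\tau)e^{\xi(X(x+\tau)-X(x))-\zeta\tau}.$$
The function $g$ is bounded for $|\tau|\le S$, because $\xi X''S^2=O(1)$. If $g$ is replaced by $\tau^m$, the sum equals $\partial_\zeta^mp(x,\zeta)$. So the Taylor polynomial of $g$ of a fixed degree $m_1$ contributes
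$$\tilde p(x)f(x)+\sum_{m=1}^{m_1}\frac{g^{(m)}(0)}{m!}\,\partial_\zeta^mp(x,\zeta).$$
By~\eqref{symb} and $S\varrho\ge c\mu^{1/6}$, the last sum obeys the bound in~\eqref{local}.

It remains to estimate the contribution of the Taylor remainder. If $|\zeta_0|\le|x_0|^{1/2}$, then $S\ge|x_0|^{1/4}$, and this contribution is $O(|x_0|^{C-m_1/4})$ with $C$ independent of $m_1$. If $|\zeta_0|>|x_0|^{1/2}$, the terms with $h=0$ leave no remainder once $m_1\ge n$. In that case the terms with $h>0$, both in $L_\xi f$ and in the $\partial_\zeta^mp$, are $O(e^{-c|\zeta_0|})$ by~\eqref{cone}. In view of~\eqref{E1}, a large $m_1$ gives~\eqref{local} in both cases.

By induction, $e_m$ is holomorphic and $O(\mu^{-m/7}|e_0(x_0)|)$ for $|x-x_0|\le(M+2-m)R$. The estimate for $\rho$ follows when $M$ is large. The one for $u$ follows from~\eqref{E1} and $|\zeta_0|\ge\xi/|x_0|$.
\end{proof1}

\section{Summation of the formal solution}

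Choose an integer $N_1$, independent of $N$ and $A$, such that $(1+|X'|)^n|X|^2=O(|x|^{N_1})$ for every time $X$ in the scale. We require
\begin{equation}\label{N}
N\ge C_0+n+4N_1.
\end{equation}
Fix a smooth compactly supported function $\phi$ which equals $1$ on $[0,1]$. Given a time $X$ and a function $\psi$ of class $C^\ell$ on $\R$ which vanishes for $\xi\le0$, put
$$v^\La=\int_0^\infty e^{-\xi X}\phi(\xi/\La)\psi(\xi)\,d\xi .$$
Then $v^\La=O(|X|^{-\ell})$ and $v^\La-\cL^\La\psi=O(e^{-\La\Re X})$ in $\Om(\nu)$.

The following a priori estimate is the central step. In it, $\ell$ has to exceed a bound which depends only on $\hat L$, $\cT$ and the scale.

\begin{prop}\label{apriori}
Let $X=X_j$, and let $\psi$ be as above. Suppose that $\cF(P+x^{-N}v^\La)\in\cI(\La/3)$ for every $\La>0$. Then, for all large $t$,
$$\int_0^{\La_j(t)}e^{-\nu\xi}|\psi(\xi)|\,d\xi\le1,\qquad\hbox{where }\nu=\tfrac12\Re X(t).$$
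\end{prop}
\begin{proof1}
For finite $\Xi\le\La_j(t)$, and for functions $f$ which are $O(|X|^{-2})$ in some half-plane, put
$$\cN(\Xi)=\int_0^\Xi(1+\xi)^ne^{-\nu\xi}|\psi(\xi)|\,d\xi,\qquad\|f\|=\int_0^\Xi e^{-\nu\xi}|\cB f(\xi)|\,d\xi .$$
Since $\cN$ is continuous and $\cN(0)=0$, it suffices to show that $\cN(\Xi)\le1$ implies $\cN(\Xi)\le1/2$ when $t$ is large. So assume $\cN(\Xi)\le1$. The constants below do not depend on $t$ or $\Xi$.

The seminorm $\|\cdot\|$ is submultiplicative and vanishes on $\cI(\Xi)$. By~\eqref{Bbound},
\begin{equation}\label{W}
|f|\le K|X|^{-2}\ \hbox{ in }\Om(\nu/2)\quad\Longrightarrow\quad|\cB f(\tau)|\le2K\nu^{-1}e^{\nu\tau/2},\quad\|f\|\le4K\nu^{-2}.
\end{equation}
In $\Om(\nu/2)$ we have $|x|\ge ct$, so~\eqref{range} holds there for $1\le\xi\le\Xi$, with a fixed $B$. We write $v=v^{3\Xi}$ and $w=x^{-N}v$.

\emph{The nonlinear terms.} For $(i,h)\in\cT$ and $0\le\xi\le\Xi$, the function
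$$e^{\xi X}x^{N-N_1}T_{i,h}(x^{-N}e^{-\xi X})$$
is $O\big(|x|^{-N_1}(1+|\xi X'|)^n\big)$ in $\Om(\nu/2)$, and hence $O\big((1+\xi)^n|X|^{-2}\big)$. Indeed, $i\le n$ if $h=0$. If $h>0$, either $\xi X'$ is bounded or~\eqref{cone} provides a factor $e^{-c|\xi X'|}$. Since $v-\cL^\Xi\psi\in\cI(\Xi)$, integration against $\psi$ and~\eqref{W} give
$$\|x^{N-N_1}T_{i,h}w\|\le C\nu^{-2}\cN(\Xi)\le C\nu^{-2}.$$
Now consider
$$G:=x^{2N-3N_1}\big(\cF(P)+Q(w)\big)=x^{2N-3N_1}\cF(P)+\sum_{|\gamma|\ge1}Q_\gamma\,x^{-N_1-(N-N_1)(|\gamma|-2)}\,(x^{N-N_1}\cT w)^\gamma .$$
By~\eqref{Qbound}, the first term is $O(|X|^{-2})$ and the coefficient of index $\gamma$ is bounded by $C^{|\gamma|}|X|^{-2}$. Therefore $\|G\|\le C$ for large $t$.

\emph{The linear part.} Let $1\le\xi\le\Xi$, and let $u,\rho$ be given by Proposition~\ref{param} in $\Om(\nu/2)$. Let $\Gamma$ be the curve $\Re X=\nu'$, with $\nu'$ so large that all the functions above are defined on and beyond it. We have
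$$\int_\Gamma L^t(e^{\xi X}u)\,w\,dx=\int_\Gamma e^{\xi X}u\,Lw\,dx .$$
To see this, integrate by parts and move the contour from $\Gamma+h$ to $\Gamma$ through the curves $\Gamma+h'$, $0\le h'\le h$. The factor $e^{\xi X(x-h)}$ is bounded on these curves, $u(x-h)$ is holomorphic there, and the integrands decay fast enough because $\ell$ is large. Consequently
$$\psi(\xi)=\frac1{2\pi i}\int_\Gamma e^{\xi X}x^NX'w\,dx=\cB\Big(\frac u{X'}Lw+\rho w\Big)(\xi).$$
Put $U=x^{3N_1-2N}u/X'$. By~\eqref{taylor} and the hypothesis, $(u/X')Lw+UG=(u/X')\cF(P+w)$ belongs to $\cI(\Xi)$. Hence
$$\psi(\xi)=\big(\cB(x^{-N}\rho)*\psi\big)(\xi)-(\cB U*\cB G)(\xi).$$
By~\eqref{N}, both $U$ and $x^{-N}\rho$ are bounded by $C\xi^{-n}|X|^{-2}$ in $\Om(\nu/2)$. So~\eqref{W} yields
$$\xi^ne^{-\nu\xi}|\psi(\xi)|\le\frac C\nu\int_0^\xi e^{-\nu(\xi-\tau)/2}\,e^{-\nu\tau}\big(|\psi(\tau)|+|\cB G(\tau)|\big)\,d\tau .$$
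Integrating over $1\le\xi\le\Xi$, we obtain
$$\cN(\Xi)\le2^n\int_0^1e^{-\nu\xi}|\psi(\xi)|\,d\xi+C\nu^{-2}\big(\cN(\Xi)+\|G\|\big).$$
The right-hand side tends to $0$ as $t\to\infty$, uniformly in $\Xi$.
\end{proof1}

\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
Take $N$ so large that Proposition~\ref{gevrey} and~\eqref{N} hold, and that
\begin{equation}\label{Nsmall}
|x|^{-N}(1+|X_j'|)^i=O(1/|x|)
\end{equation}
for every $j$ and every order $i$ of a derivative occurring in $\cF$ or in the original equation. We construct by induction a uniformly bounded datum $(f_{j,t})$ for $\hat v$. At each stage we also check that, for $j<r$, the functions $f_{j,t}$ are $O(|X_{j+1}|^{-\ell_{j+1}-2})$ in some $\Om_{j+1}(\nu)$, where $\ell_{j+1}$ can be made arbitrarily large by increasing $A$. For $j=0$ we use Proposition~\ref{gevrey} and the fact that $\hat v$ has valuation at least $A-N$.

Suppose the datum has been constructed up to length $j-1$, and let $X=X_j$. By~\eqref{Nsmall} and Cauchy's inequalities, the arguments $\cT(P+x^{-N}f_{i,t})$ are uniformly small. By Proposition~\ref{oper}, the functions $\cF(P+x^{-N}f_{i,t})$, $i<j$, form a datum for $\cF(\hat y)=0$. By Proposition~\ref{unique}, $\cF(P+x^{-N}f_{j-1,t})$ is $j$-negligible.

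Let $\psi_j=\lim\cB_jf_{j-1,t}$, which is of class $C^{\ell_j}$ by Proposition~\ref{accel}, and form the corresponding functions $v^\La$. From~\eqref{close} and Cauchy's inequalities we get
$$\cF(P+x^{-N}v^\La)(t)=O(e^{-\La\Re X(t)/3}),\qquad t\to\infty.$$
By Lemma~\ref{PL}.(ii), $\cF(P+x^{-N}v^\La)\in\cI(\La/3)$. So Proposition~\ref{apriori} applies, and
$$f_{j,t}:=\cL_j^{\La_j(t)}\psi_j$$
is holomorphic and bounded by $1$ in $\Om_j(\frac12\Re X(t))$. Condition (ii) of Definition~\ref{datum} is then clear. For fixed $\La$ and large $t$, the same proposition gives
$$|f_{j,t}-\cL_j^\La\psi_j|\le e^{-\La(\Re X-\frac12\Re X(t))}\quad\hbox{in }\Om_j(\tfrac12\Re X(t)).$$
Together with~\eqref{close}, this proves (iii). Finally, $f_{j,t}=v^1+O(e^{-\Re X})$ and $v^1=O(|X|^{-\ell_j})$. If $j<r$, Lemma~\ref{nest} then provides the required decay in $\Om_{j+1}$. This completes the induction.

Thus $\hat v$ is summable, with bounded sum $v=\cL_r^\infty\psi_r$. So $\hat y$ is summable with sum $y=P+x^{-N}v$, and~\eqref{formula} holds by construction. Applying Proposition~\ref{oper} to the original function $F$, we find that $F(1/x,\cT y)$ is a sum of the null series. It vanishes by Proposition~\ref{unique}.

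By the same proposition, $y$ does not depend on $N$ or $A$. Hence, for arbitrarily large $N$, we have $y-P=O(|x|^{-N})$ in some $\Om_r(\nu)$. Every proper subsector is eventually contained in each of these domains, and the asymptotic expansion follows.\hfill$\Box$

\begin{rem}
The last part of the proof shows that $y$ satisfies every equation of the form~\eqref{eq} which is satisfied by $\hat y$. The change $x\mapsto-x$ gives sums near the negative axis; condition (b) then refers to the largest shift.
\end{rem}

\section{On $\bM$-summability and the level $1^+$}\label{secM}

We close with two examples. The first is classical, and shows why sectors have to be given up. The equation
$$x\,y(x+1)=1+y(x)$$
has the formal solution $\sum_{p\ge1}B_px^{-p}$, where the $B_p$ are the Bell numbers. Their growth is governed by a strongly regular sequence $\bM$ equivalent to $(p/\log p)^p$. If the series were $\bM$-summable in a direction in the sense of~\cite{LMS2}, it would have a Gevrey expansion of order $1$ in a sector of opening greater than $\pi$. Its Borel transform $\exp(\zeta+e^\zeta-1)$ would then have exponential growth along the corresponding ray. This fails on every ray of the open right half-plane.

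In Theorem~\ref{main}, the wide sector of $\bM$-summability is replaced by the domain $\Re X_+>\nu$. For this equation $p(x,\zeta)=e^{-\zeta}-1/x$, so $\cK=\emptyset$ and $\Theta=2\pi\Z$. The parameter $\vartheta$ plays the role of the direction of summation.

The second example is
$$x\,y(x+1)=1+y'(x)+y(x)^2 .$$
It has a unique formal solution $\hat y=1/x+\cdots$. Dividing by $x$ and linearizing, we obtain
$$p(x,\zeta)=e^{-\zeta}+\zeta/x+O(x^{-2}).$$
The zeros of this symbol behave like $\log x-\log\log x+(2m+1)\pi i$, $m\in\Z$. The term $\log\log x$ comes from the interaction of the derivative with the shift. Here $\cK=\emptyset$ and $\Theta\subset\frac\pi2\Z$. For each $\vartheta\notin\Theta$, the two times $X_-$ and $X_+$ produce a solution asymptotic to $\hat y$ in every proper subsector of the right half-plane.

\begin{rem}
Theorem~\ref{main} concerns real shifts and directions close to the real axis. For purely differential or purely difference equations, the results of~\cite{Br,Im2} work with the critical times themselves and give more information on the admissible directions. We have not studied how the sum depends on $d$, $\vartheta$ and $\ep$, a question which includes the Stokes phenomenon. Systems which fail condition (b), and shifts which do not lie on one line, remain open.
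\end{rem}

\end{document}
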